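\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{An explicit constant for long gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $G(X)$ for the largest gap between consecutive primes up to $X$. We show that
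\[
G(X)\ge\Big(\frac14-o(1)\Big)\frac{\log X\,(\log\log X)^2\log\log\log\log X}{(\log\log\log X)^2}.
\]
This sharpens a recent bound of OpenAI, which has the same order of magnitude and a small unspecified constant. We also show that prime-free intervals of the length found by Ford, Green, Konyagin, Maynard and Tao occur with frequency at least $\exp(-(\log X)^{o(1)})$. The new step is an analysis of OpenAI's sieve weight conditionally on the integers that survive the primes of intermediate size.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p_1<p_2<\cdots$ be the primes, and put
\[
G(X):=\max_{p_{n+1}\le X}(p_{n+1}-p_n).
\]
Westzynthius \cite{West} was the first to show that $G(X)/\log X$ is unbounded. Following work of Erd\H{o}s \cite{Erd}, Rankin \cite{Ran} obtained\footnote{We write $\log_j$ for the $j$-fold iterated logarithm.}
\[
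G(X)\ge(c-o(1))\frac{\log X\log_2X\log_4X}{(\log_3X)^2}
\]
with $c=1/3$. Later authors, among them Maier and Pomerance \cite{MP} and Pintz \cite{Pin}, raised $c$ to $2e^\gamma$. Ford, Green, Konyagin and Tao \cite{FGKT} and Maynard \cite{May} then showed that every $c$ is admissible, and together they proved \cite{FGKMT} that
\begin{equation}\label{fgkmt}
G(X)\gg\frac{\log X\log_2X\log_4X}{\log_3X}.
\end{equation}
Two improvements appeared in 2026. The tilted sieve, attributed to GPT-5.6 Sol and described by Freiberg \cite{Fre}, gives $G(X)\gg\log X\log_2X/\log_4X$. A preprint of OpenAI \cite{OAI} gives
\begin{equation}\label{oai}
G(X)\gg H(X),\qquad\text{where}\quad H(X):=\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
This is the strongest bound that we know of. Its implied constant is small and is not specified.

Our main result replaces that constant by $1/4$.

\begin{thm}[Large prime gaps]\label{main}
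As $X\to\infty$,
\[
G(X)\ge\Big(\frac14-o(1)\Big)\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\]
The rate of decay in the $o(1)$ term is effective.
\end{thm}

The proof finds many such runs of composite numbers in any prescribed interval, and it controls their prime factors.

\begin{thm}[Local form]\label{local}
Fix $0<\beta\le1$ and $0<\eps<\beta/4$. Let $T$ be a sufficiently large integer, and let $\cI$ be a set of $T$ consecutive integers in $[1,\exp(\log^2T)]$. Then for at least $T^{1-3/\log_3T}$ elements $n\in\cI$, every integer in
\[
\big(n,\ n+(\beta/4-\eps)H(T)\big]
\]
has a prime factor not exceeding $\exp\big((\log T)^\beta/(\log_2T)^2\big)$.
\end{thm}

Somewhat shorter prime-free intervals can be shown to be far more common. Let $E(X,\lambda)$ be the number of positive integers $n\le X$ for which $(n,n+\lambda\log X]$ contains no prime.

\begin{thm}[Frequency of prime-free intervals]\label{tail}\
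\begin{itemize}
\item[(i)] Fix $0<\eps<1/2$. If $X$ is sufficiently large, then uniformly for $1\le\lambda\le(\frac12-\eps)\log_2X$,
\[
E(X,\lambda)\ge X\exp\big(-e^{(2+\eps)\lambda}(\log_2X)^8\big).
\]
\item[(ii)] For each $C\ge1$ there is $\delta>0$ such that, for all sufficiently large $X$,
\[
E(X,C\log_2X)\ge X\exp\big(-(\log X)^{1-\delta}\big).
\]
\end{itemize}
\end{thm}

The length in \eqref{fgkmt} corresponds to $\lambda=o(\log_2X)$. By (i), a proportion at least $\exp(-(\log X)^{o(1)})$ of the integers up to $X$ are followed by a prime-free interval of that length. For fixed $\lambda$, OpenAI \cite{OAI2} has shown that a positive proportion of prime gaps exceed $\lambda$ times the average, so the interest of Theorem \ref{tail} lies in growing $\lambda$.

\subsection{Historical background}

Cram\'er's model \cite{Cra} suggests that $G(X)$ has order $\log^2X$. All known lower bounds are very far from this. In particular, Theorem \ref{main} improves the constant in \eqref{oai} but not its order of magnitude. We have not been able to prove that $G(X)/H(X)\to\infty$.

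Before \cite{OAI}, long gaps were obtained by covering an interval with one residue class modulo each prime up to $x\approx\log X$. The idea of \cite{OAI} is to leave as many as $\delta x$ integers uncovered, where $\delta$ is a small constant. A sieve weight is then used to find a translate in which these integers too are composite. The weight is the square of a truncated product of divisor sums, and is related to the multidimensional sieve of Maynard \cite{May2} and Tao. Radomskii \cite{Rad} and Shatunov \cite{Sha} have adapted the method to additive complements of the primes and to the least prime in a progression. Like \eqref{oai}, our results use primes much larger than $\log X$, and so give nothing new for the original covering problem.

\subsection{Method of proof}

Let $Q$ be a modulus and $S$ a set of shifts. If $n$ has size $T$ and lies in a fixed class modulo $Q$, we expect $n+S$ to contain at most about
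\[
\frac{Q}{\varphi(Q)}\,\frac{\#S}{\log T}
\]
primes. Our central result, Theorem \ref{translate}, shows that $n+S$ can be made free of primes whenever this quantity is at most $(\frac12-\eps)\log_2T$. The factor $\frac12$ appears because the weight is the square of a divisor sum of length almost $T^{1/2}$.

For Theorem \ref{main} we take the class $0\bmod Q$, where $Q$ is the product of the primes in the middle range of the Erd\H{o}s--Rankin construction. As in \cite{MP}, we do not assign the zero class to the smallest primes. Most survivors then have the form $mq$, with $q$ prime and $m\le(\log_2T)^{2+o(1)}$. The exponent $2$ here accounts for the second factor of $\frac12$.

The shape of our weight comes from \cite{OAI}. This includes the coefficients proportional to $1/\log d$, and the observation that only terms near the point of truncation matter when one of the $n+h$ is prime. In the existing argument (see for instance \cite[\S\S2--3]{Sha}), the class of $n$ is fixed modulo every prime up to a multiple of $\log T$, and the divisors are built from primes beyond about $\log^6T$. The primes in between are not used, which costs a constant factor. They are awkward to use because the shifts interact strongly modulo such primes.

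We let the weight depend on the set $A(n)$ of shifts that survive the intermediate primes. The exact distribution of $A(n)$ is never needed: we estimate the weight for each value of $A(n)$ separately, and show that $A(n)$ is very rarely too large. Each term of the weight involves few shifts, so Brun's pure sieve handles the dependence on $A(n)$ at negligible cost. The same device removes the need to fix $n$ modulo all primes up to $\log T$, which leads to Theorem \ref{tail}.

The argument proceeds by the following reductions. The relevant sections are shown underneath.
\[
\underset{\S\ref{sec:model},\,\S\ref{sec:transfer}}{\text{Props \ref{model}, \ref{transfer}}}
\ \underset{\S\ref{sec:weight}}{\implies}\ \text{Thm \ref{weight}}
\ \underset{\S\ref{sec:weight}}{\implies}\ \text{Thm \ref{translate}}
\ \underset{\S\ref{sec:initial}}{\implies}\ \text{Thms \ref{main}, \ref{local}, \ref{tail}}.
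\]
No result of \cite{OAI} is assumed. The only external inputs are the classical estimates listed in the next section.

\section{Notational conventions}\label{sec:notation}

Throughout, $T$ is an integer tending to infinity, and
\[
x:=\log T,\qquad L:=\log x.
\]
The parameters $\eps,\beta,C$ are fixed. The rate of decay in $o(1)$ and the meaning of ``sufficiently large'' may depend on them, but are uniform in all other data. All constants are effective. The letter $p$ denotes a prime, $[y]$ is the set of positive integers up to $y$, and $1_E$ is the indicator of a statement $E$.

We use the prime number theorem, Mertens' estimates and Chebyshev's bound $\prod_{p\le v}p\le e^{2v}$. Let $\Psi(y,z)$ count the integers in $[y]$ with no prime factor greater than $z$. We have
\begin{equation}\label{smooth1}
\Psi(y,y^{1/u})\ll ye^{-u/2}\qquad(u\ge1,\ y^{1/u}\ge2)
\end{equation}
by \cite[Theorem III.5.1]{Ten}, and
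\begin{equation}\label{smooth2}
\Psi(y,y^{1/u})=y\exp\big(-(1+o(1))u\log u\big)\qquad(u\to\infty,\ u\le\sqrt{\log y})
\end{equation}
by \cite{CEP}. The fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives
\begin{equation}\label{rough}
\#\{d\in[v]:\ p\mid d\Rightarrow p>w\}=(1+o(1))\,v\prod_{p\le w}\Big(1-\frac1p\Big)
\end{equation}
uniformly for $w\ge2$, as $\log v/\log w\to\infty$.

\section{Translating a set into the composite numbers}\label{sec:initial}

All three theorems of the introduction follow from the next statement.

\begin{thm}[Composite translates]\label{translate}
Fix $0<\eps<1/2$ and let $T$ be sufficiently large. Let $t_0,t_1$ be real numbers with
\begin{equation}\label{t-range}
t_0\ge L^{10},\qquad et_0\le t_1\le x/L^2.
\end{equation}
Let $Q$ be a product of distinct primes not exceeding $x/\log L$, let $b\in\Z$, and let $S\subset[x^2]$ satisfy
\begin{equation}\label{S-bound}
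\frac{Q}{\varphi(Q)}\,\#S\le\Big(\frac12-\eps\Big)x\log\frac{t_1}{t_0}.
\end{equation}
Let $\cI$ be a set of $T$ consecutive integers in $[1,e^{x^2}]$. Then there are at least
\[
\frac TQ\exp\Big(-\frac{xL^5}{t_0}\Big)
\]
integers $n\in\cI$ with $n\equiv b\pmod Q$ such that, for every $h\in S$, the number $n+h$ has a prime factor not exceeding $e^{t_1}$.
\end{thm}

Its proof begins in Section \ref{sec:weight}. To apply it we need the following count.

\begin{lem}\label{zero}
Let $z\le v\le y$, let $Q=\prod_{z<p\le v}p$, and let $S=\{h\in[y]:(h,Q)=1\}$. As $z\to\infty$,
\[
\frac{Q}{\varphi(Q)}\,\#S\le(1+o(1))\,\frac{\Psi(y,z)\log v+y\,(1+\log(y/v))}{\log z}.
\]
\end{lem}

\begin{proof}
An element of $S$ that is not counted by $\Psi(y,z)$ has the form $mq$, with $q>v$ prime and $m\le y/v$. For each $m$ there are at most $\pi(y/m)\le(1+o(1))y/(m\log v)$ choices of $q$. Sum over $m$, and use $Q/\varphi(Q)=(1+o(1))\log v/\log z$.
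\end{proof}

In the setting of the lemma, if $Q\mid n$ and $h\in[y]\setminus S$, then $n+h$ has a prime factor at most $v$. Thus only the shifts in $S$ need further attention.

\begin{proof}[Proof of Theorem \ref{local}]
Put
\[
y:=\Big(\frac\beta4-\eps\Big)H(T)=\Big(\frac\beta4-\eps\Big)\frac{xL^2\log_2L}{(\log L)^2},
\]
and
\[
v:=\frac{x}{\log L},\qquad u:=(1+\eps)\frac{\log L}{\log_2L},\qquad z:=y^{1/u}.
\]
Then $\log z=(1+o(1))L/u$ and $\log(y/v)=(2+o(1))\log L$. By \eqref{smooth2}, we have $\Psi(y,z)=yL^{-1-\eps+o(1)}$. With $Q$ and $S$ as in Lemma \ref{zero}, it follows that
\[
\frac{Q}{\varphi(Q)}\,\#S\le(2+o(1))\frac{uy\log L}{L}
=(1+\eps+o(1))\Big(\frac\beta2-2\eps\Big)xL
\le\Big(\frac\beta2-\frac{3\eps}2\Big)xL .
\]
Take $t_0:=L^{10}$ and $t_1:=x^\beta/L^2$. Then $\log(t_1/t_0)=(\beta+o(1))L$, so \eqref{t-range} and \eqref{S-bound} hold. Since $v\le e^{t_1}$, Theorem \ref{translate} with $b=0$ supplies at least
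\[
T\exp\Big(-\frac{2x}{\log L}-\frac{x}{L^5}\Big)\ge T^{1-3/\log_3T}
\]
integers $n$ of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{local} with $\beta=1$, $T=\lfloor X/4\rfloor$ and $\cI=(T,2T]\cap\Z$. The integers in the resulting run exceed $T$ and each has a prime factor less than $T$, so they are composite. The run ends before $0.6X$, and there is a prime in $(0.6X,X]$. Hence $G(X)\ge(\frac14-\eps)H(T)$. As $H(T)=(1+o(1))H(X)$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Take $T=\lfloor X/2\rfloor$, $\cI=(T,2T]\cap\Z$, $b=0$ and $t_1=x/L^2$. Again, an integer greater than $T$ with a prime factor at most $e^{t_1}$ is composite.

For (i), let $Q=1$, $S=[\lambda\log X]$ and $t_0=t_1e^{-(2+\eps)\lambda}$. Since $(2+\eps)(\frac12-\eps)\le1-\frac32\eps$, we have $t_0\ge x^\eps$, so \eqref{t-range} holds. Since $(\frac12-\frac\eps{10})(2+\eps)\ge1+\frac\eps4$, condition \eqref{S-bound} holds with $\eps/10$ in place of $\eps$. Theorem \ref{translate} gives $E(X,\lambda)\ge T\exp(-L^7e^{(2+\eps)\lambda})$, which implies (i).

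For (ii), let $y=C\log X\log_2X$, $z=y^{1/u}$ and $v=x^{1-2\delta}$, where $u\ge2$ and $0<\delta\le1/8$ are constants. With $Q$ and $S$ as in Lemma \ref{zero}, the bound \eqref{smooth1} gives
\[
\frac{Q}{\varphi(Q)}\,\#S\le uy\big(O(e^{-u/2})+2\delta+o(1)\big).
\]
Choose $u$ large and then $\delta$ small, in terms of $C$, so that this is at most $xL/10$. Then \eqref{S-bound} holds with $\eps=1/4$ and $t_0=x^{1/2}$. We obtain
\[
E(X,C\log_2X)\ge T\exp(-2x^{1-2\delta}-x^{1/2}L^5),
\]
which implies (ii).
\end{proof}

\section{Constructing a sieve weight}\label{sec:weight}

For the rest of the paper we work with the data of Theorem \ref{translate}. Put
\[
\eta:=\frac\eps4,\qquad J:=\frac{x}{t_0},\qquad r:=\lceil JL^2\rceil,\qquad N:=\log\frac{t_1}{t_0},
\]
and
\[
w_0:=JL^4,\qquad w:=x^6,\qquad R:=e^{t_1},\qquad D:=T^{1/2-\eta}.
\]
By \eqref{t-range} and Chebyshev's bound,
\begin{equation}\label{sizes}
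L^2\le J\le x/L^{10},\qquad 1\le N\le L,\qquad Q=T^{o(1)}.
\end{equation}
We write $\sum^{*}_n$ for a sum over the $n\in\cI$ with $n\equiv b\pmod Q$.

\begin{thm}[A weight that avoids primes]\label{weight}
Assume the hypotheses of Theorem \ref{translate}, and assume also that every prime $p\le w_0$ divides $Q$. Then there are functions $F:\Z\to\R$ and $F_h:\Z\to\R$, for $h\in S$, with the following properties.
\begin{itemize}
\item[(a)] If $n+h$ has no prime factor $p\le R$, then $F(n)=F_h(n)$.
\item[(b)] For $n\in\cI$ one has $|F(n)|\le\exp(O(JL^2))$.
\item[(c)] One has
\[
\sideset{}{^*}\sum_n\Big(F(n)^2-\sum_{h\in S}F_h(n)^2\Big)\ge\frac{T}{2Q}.
\]
\end{itemize}
\end{thm}

\begin{proof}[Deduction of Theorem \ref{translate}]
We first arrange the extra assumption. Suppose that $p\le w_0$ does not divide $Q$. Some class $a\bmod p$ contains at least $\#S/p$ elements of $S$. Impose the further condition $n\equiv-a\pmod p$, replace $Q$ by $pQ$, and delete those elements from $S$. For each deleted $h$ we then have $p\mid n+h$, and the left side of \eqref{S-bound} has not increased. Repeat this for all such $p$. As $w_0\le x/L^6$, the hypotheses remain valid, and $Q$ grows by a factor of at most $e^{2w_0}$.

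Now apply Theorem \ref{weight}. By (a), the summand in (c) can be positive only if every $n+h$, $h\in S$, has a prime factor at most $R$. By (b), the summand is always at most $\exp(O(JL^2))$. In terms of the original modulus $Q$, the number of suitable $n$ is therefore at least
\[
\frac TQ\exp\big(-2JL^4-O(JL^2)\big)\ge\frac TQ\exp(-JL^5).\qedhere
\]
\end{proof}

From now on we assume the hypotheses of Theorem \ref{weight}.

\subsection{The coefficients}

Let $k:=\#S$, so that $k\le xN\le xL$. Define the sets of intermediate and large primes by
\[
\cM:=\{p\le w:\ p\nmid Q\},\qquad\cP:=\{p:\ w<p\le R\}.
\]
Every prime in $\cM$ exceeds $w_0$. The elements of $S$ are distinct modulo every prime in $\cP$. Put
\[
V:=\prod_{p\le w}\Big(1-\frac1p\Big)\asymp\frac1L,\qquad
\sigma:=\prod_{p\in\cM}\Big(1-\frac1p\Big)=\frac{Q}{\varphi(Q)}V.
\]
For a product $d$ of distinct primes of $\cP$, let
\[
g(d):=\prod_{p\mid d}\frac1{p-k}.
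\]
Since $\sum_{p\in\cP}(g(p)-1/p)\ll k/w$, Mertens' estimates give
\begin{equation}\label{g-sum}
\sum_{p\in\cP}\frac1p\le L,\qquad\prod_{p\in\cP}(1+g(p))\le x.
\end{equation}
Let $\cD$ be the set of $d\in(e^{t_0},R]$ that are products of at most $10L$ distinct primes of $\cP$, and set
\[
B:=\sum_{d\in\cD}\frac{g(d)}{\log d}.
\]

\begin{lem}\label{B-lem}
We have $B\ge(1-o(1))VN$. Consequently
\begin{equation}\label{B-cons}
B\gg\frac1L,\qquad\frac kB\ll xL,\qquad\sigma k\le\Big(\frac12-4\eta+o(1)\Big)xB.
\end{equation}
\end{lem}

\begin{proof}
Note that $g(d)\ge1/d$ and $t_0/\log w\to\infty$. By \eqref{rough} and partial summation, the sum of $1/(d\log d)$ over all $d\in(e^{t_0},R]$ free of primes $p\le w$ is $(1+o(1))VN$. The non-squarefree $d$ contribute at most
\[
\sum_{p>w}\frac1{p^2}\sum_{d'\le R}\frac1{d'}\ll\frac xw.
\]
The squarefree $d$ with more than $10L$ prime factors contribute at most
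\[
2^{-10L}\prod_{p\le R}\Big(1+\frac2p\Big)\ll x^{-4}.
\]
Both contributions are $o(VN)$, which proves the first claim. The bounds \eqref{B-cons} follow from it, from $k\le xN$, and from \eqref{S-bound}.
\end{proof}

Define
\[
a(1):=1,\qquad a(d):=-\frac1{B\log d}\quad(d\in\cD),
\]
and let $a(d):=0$ otherwise. We have $|a(d)|\le1$, because $Bt_0\ge1$. Writing $m(d):=a(d)^2g(d)$, we have
\begin{equation}\label{m-moments}
\sum_{d\in\cD}m(d)\log d=\frac1B,\qquad\kappa:=\sum_{d\in\cD}m(d)\le\frac1{Bt_0}.
\end{equation}

\subsection{The weight}

Let $\xi=(\xi_{p,h})_{p\in\cP,\,h\in S}$ be an array of zeros and ones. Put
\begin{equation}\label{psi}
\psi_{p,h}:=g(p)-(1+g(p))\xi_{p,h},\qquad\psi_{d,h}:=\prod_{p\mid d}\psi_{p,h}.
\end{equation}
Thus $\psi_{p,h}$ equals $g(p)$ or $-1$ according as $\xi_{p,h}$ is $0$ or $1$. For a tuple $\vec d=(d_h)_{h\in S}$ with entries in $\cD\cup\{1\}$, write
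\[
|\vec d|:=\prod_{h\in S}d_h,\qquad\supp\vec d:=\{h:d_h>1\},\qquad
\Lambda_{\vec d}(\xi):=\prod_{h\in S}a(d_h)\psi_{d_h,h}.
\]
The entries of $\vec d$ need not be coprime. Since every element of $\cD$ exceeds $e^{t_0}$,
\begin{equation}\label{few}
|\vec d|\le D\quad\implies\quad\#\supp\vec d\le J/2.
\end{equation}
For $A\subset S$ define
\[
\Theta_A(\xi):=\sum_{\substack{\supp\vec d\subset A\\|\vec d|\le D}}\Lambda_{\vec d}(\xi).
\]
If $h\in A$, let $\Theta_{A,h}$ be obtained from $\Theta_A$ by setting $\xi_{p,h}=0$ for all $p\in\cP$. If $h\notin A$, let $\Theta_{A,h}:=0$.

To an integer $n$ we attach the array $\xi_{p,h}(n):=1_{p\mid n+h}$ and the set
\[
A(n):=\{h\in S:\ p\nmid n+h\text{ for all }p\in\cM\}.
\]
The functions in Theorem \ref{weight} are
\[
F(n):=\Theta_{A(n)}(\xi(n)),\qquad F_h(n):=\Theta_{A(n),h}(\xi(n)).
\]

If $n+h$ has no prime factor up to $R$, then $h\in A(n)$ and all $\xi_{p,h}(n)$ vanish. This proves (a).

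For (b), let $n\in\cI$ and $h\in S$. At most $x^2$ primes of $\cP$ divide $n+h$. For $d\in\cD$ write $d=d'd''$ with $d'=(d,n+h)$. Then $|\psi_{d,h}|=g(d'')$ at the array $\xi(n)$, and there are at most $(x^2+1)^{10L}$ possibilities for $d'$. By \eqref{g-sum},
\[
\sum_{d\in\cD}|a(d)\psi_{d,h}|\le x(x^2+1)^{10L}=\exp(O(L^2)).
\]
By \eqref{few} there are at most $(k+1)^J$ possible supports, each of size at most $J$. This proves (b).

Let $\bn$ be a uniformly random residue modulo the product of the primes in $\cM\cup\cP$. Our functions depend only on the class of $n$ to this modulus. Since $k\le xL$, property (c) is an immediate consequence of the following two propositions.

\begin{prop}[Estimate over a full period]\label{model}
We have
\[
\E\Big(F(\bn)^2-\sum_{h\in S}F_h(\bn)^2\Big)\ge1-o(1).
\]
\end{prop}

\begin{prop}[Passage to an interval]\label{transfer}
If $W$ is $F^2$ or one of the functions $F_h^2$, then
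\[
\sideset{}{^*}\sum_nW(n)=\frac TQ\big(\E W(\bn)+O(x^{-10})\big).
\]
\end{prop}

\section{Estimating the weight over a full period}\label{sec:model}

In this section we prove Proposition \ref{model}. By the Chinese remainder theorem, the random set $\bA:=A(\bn)$ is independent of the array $\xi(\bn)$. We study the two separately.

\subsection{The intermediate primes}

Call a set $A\subset S$ \emph{good} if
\[
\#A\le K:=\Big(\frac12-3\eta\Big)xB.
\]

\begin{lem}\label{good}
The probability that $\bA$ is not good is at most $e^{-\eta r}$.
\end{lem}

\begin{proof}
Let $I\subset S$ have $r$ elements, occupying $\nu_p$ classes modulo $p$. The number $r-\nu_p$ is at most the number of pairs in $I$ that are congruent modulo $p$. A nonzero difference of elements of $S$ has at most $3L$ prime factors. Hence $\sum_p(r-\nu_p)\le\frac32Lr^2$. Using $1-\nu_p/p\le(1-1/p)^{\nu_p}$, and $p>w_0$ for $p\in\cM$, we find that
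\[
\PR(I\subset\bA)=\prod_{p\in\cM}\Big(1-\frac{\nu_p}p\Big)
\le\sigma^r\exp\Big(\frac{3Lr^2}{w_0}\Big)=\big((1+o(1))\sigma\big)^r.
\]
By \eqref{sizes} and \eqref{B-cons} we have $r\ll x/L^8$ and $K\gg x/L$, so $r=o(K)$. Markov's inequality for $\binom{\#\bA}{r}$, together with \eqref{B-cons}, now gives
\[
\PR(\#\bA>K)\le\Big(\frac{(1+o(1))\sigma k}{K-r}\Big)^r
\le\Big(\frac{1/2-4\eta}{1/2-3\eta}+o(1)\Big)^r\le e^{-\eta r}.\qedhere
\]
\end{proof}

\subsection{An independent model for the large primes}

Let $\PR'$ and $\E'$ refer to the distribution on arrays $\xi$ in which all entries are independent and
\[
\PR'(\xi_{p,h}=1)=\frac{g(p)}{1+g(p)}.
\]
Then $\E'\psi_{p,h}=0$ and $\E'\psi_{p,h}^2=g(p)$. The functions $\Lambda_{\vec d}$ are therefore orthogonal, with
\begin{equation}\label{orth}
\E'\Lambda_{\vec d}^2=\prod_{h\in S}m(d_h).
\end{equation}
We compare $\Theta_A$ with the untruncated product
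\[
\Phi_A:=\sum_{\supp\vec d\subset A}\Lambda_{\vec d}=\prod_{h\in A}f_h,\qquad
f_h:=\sum_{d\in\cD\cup\{1\}}a(d)\psi_{d,h}.
\]
The $f_h$ are independent and $\E'f_h^2=1+\kappa$, so
\[
Z_A:=\E'\Phi_A^2=(1+\kappa)^{\#A}.
\]
By \eqref{m-moments} and \eqref{B-cons},
\begin{equation}\label{Z}
1\le Z_A\le\exp\Big(\frac{k}{Bt_0}\Big)\le\exp(O(JL)).
\end{equation}

\begin{lem}\label{trunc}
For all $A\subset S$ and $h\in S$, the quantities
\[
\E'(\Phi_A-\Theta_A)^2\qquad\text{and}\qquad\E'\Theta_{A,h}^2
\]
are at most $Z_A$. If $A$ is good, they are at most $x^{-10}Z_A$.
\end{lem}

\begin{proof}
We first show that both quantities are at most
\[
U_A:=\sum_{\substack{\supp\vec d\subset A\\|\vec d|>D/R}}\ \prod_{h'\in A}m(d_{h'}).
\]
For the first this is clear from \eqref{orth}. For the second we may suppose that $h\in A$. Setting all $\xi_{p,h}$ equal to zero turns $\psi_{d,h}$ into $g(d)$. Summing over the entry $d_h$ gives
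\[
\Theta_{A,h}=\sum_{\substack{\supp\vec d\subset A\setminus\{h\}\\|\vec d|\le D}}\Lambda_{\vec d}\cdot
\Bigg(1-\frac1B\sum_{\substack{d\in\cD\\d\le D/|\vec d|}}\frac{g(d)}{\log d}\Bigg).
\]
By the definition of $B$, the bracket lies in $[0,1]$ and vanishes when $|\vec d|\le D/R$. Hence $\E'\Theta_{A,h}^2\le U_A$, by \eqref{orth}.

Clearly $U_A\le Z_A$. Now let $A$ be good, and put $s:=\eta/t_1$. For $d\in\cD$ we have $s\log d\le\eta$, and so $d^s\le1+(1+\eta)s\log d$. By \eqref{m-moments},
\[
1+\sum_{d\in\cD}m(d)d^s\le1+\kappa+\frac{(1+\eta)s}B\le(1+\kappa)\exp\Big(\frac{(1+\eta)s}B\Big).
\]
Inserting the factor $(|\vec d|R/D)^s\ge1$ into the sum defining $U_A$, we obtain
\[
\frac{U_A}{Z_A}\le\exp\Big(s\Big(t_1-\Big(\frac12-\eta\Big)x+(1+\eta)\Big(\frac12-3\eta\Big)x\Big)\Big)
\le\exp\Big(s\Big(t_1-\frac32\eta x\Big)\Big).
\]
Since $t_1\le x/L^2$, this is at most $\exp(-\eta^2L^2)\le x^{-10}$.
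\end{proof}

\subsection{Removing collisions}

Let $\cC$ be the event that $\xi_{p,h}=\xi_{p,h'}=1$ for some $p\in\cP$ and some distinct $h,h'\in S$. The choice of $g(p)$ is explained by the first part of the next lemma.

\begin{lem}\label{collision}
The law of $\xi(\bn)$ is $\PR'$ conditioned on the complement of $\cC$. Moreover, uniformly for $A\subset S$,
\[
\E'(\Phi_A^21_{\cC})=o(Z_A).
\]
In particular, taking $A=\emptyset$, we have $\PR'(\cC)=o(1)$.
\end{lem}

\begin{proof}
After conditioning, the rows $(\xi_{p,h})_{h\in S}$ for different $p$ remain independent, and each has at most one nonzero entry. The zero row has probability $1/(1+kg(p))=1-k/p$. Each of the other $k$ possible rows has probability $g(p)/(1+kg(p))=1/p$. The elements of $S$ are distinct modulo $p$, so this is the law of $\xi(\bn)$.

If $\xi_{p,h}=1$, then $f_h=\sum_{p\nmid d}(a(d)-a(pd))\psi_{d,h}$, where $d$ runs over products of distinct primes of $\cP$. By orthogonality, the bound $|a(d)|\le1$ and \eqref{g-sum},
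\[
\E'(f_h^2\xi_{p,h})\le g(p)\sum_{p\nmid d}4g(d)\le4xg(p).
\]
The same bound holds for $\E'\xi_{p,h}$, which is the relevant quantity when $h\notin A$. Different columns of $\xi$ are independent, and $\E'f_h^2\ge1$. A union bound therefore gives
\[
\E'(\Phi_A^21_{\cC})\le Z_A\,k^2\sum_{p\in\cP}\big(4xg(p)\big)^2\ll Z_A\frac{k^2x^2}{w}=o(Z_A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
For $A\subset S$ put
\[
\Delta(A):=\E\Big(\Theta_A(\xi(\bn))^2-\sum_{h\in S}\Theta_{A,h}(\xi(\bn))^2\Big).
\]
By independence, the expectation in the proposition is $\E\Delta(\bA)$. Lemma \ref{collision} shows that every nonnegative function $W$ of the array satisfies
\[
\E'\big(W(1-1_{\cC})\big)\le\E W(\xi(\bn))\le2\,\E'W.
\]
Suppose that $A$ is good, and let $\|\cdot\|$ be the norm of $L^2(\PR')$. By Lemmas \ref{trunc} and \ref{collision},
\[
\|\Theta_A(1-1_{\cC})\|\ge\|\Phi_A\|-\|\Phi_A1_{\cC}\|-\|\Phi_A-\Theta_A\|\ge(1-o(1))Z_A^{1/2}.
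\]
Another use of Lemma \ref{trunc} gives
\[
\Delta(A)\ge(1-o(1))Z_A-2kx^{-10}Z_A\ge1-o(1).
\]
For an arbitrary $A$, Lemma \ref{trunc} and \eqref{Z} give $\Delta(A)\ge-2kZ_A\ge-\exp(O(JL))$. Hence, by Lemma \ref{good},
\[
\E\Delta(\bA)\ge(1-o(1))(1-e^{-\eta r})-\exp(-\eta r+O(JL)).
\]
As $r\ge JL^2$, the right side is $1-o(1)$.
\end{proof}

\section{Passing to an interval}\label{sec:transfer}

It remains to prove Proposition \ref{transfer}. The dependence of the weight on $A(n)$ is handled by the following form of Brun's pure sieve.

\begin{lem}\label{brun}
Let $I\subset S$ with $\#I\le2J$. Let $\mathcal U$ be an arithmetic progression of $U\ge T^\eta$ terms, whose common difference is coprime to every prime in $\cM$. Then
\[
\#\{n\in\mathcal U:\ I\subset A(n)\}=U\big(\PR(I\subset\bA)+O(e^{-r})\big).
\]
\end{lem}

\begin{proof}
Let $\nu(n)$ be the number of $p\in\cM$ that divide $\prod_{h\in I}(n+h)$. Thus $I\subset A(n)$ exactly when $\nu(n)=0$. The Bonferroni inequalities give
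\begin{equation}\label{bonf}
\Big|1_{\nu(n)=0}-\sum_{0\le i<r}(-1)^i\binom{\nu(n)}i\Big|\le\binom{\nu(n)}r.
\end{equation}
The function $\binom{\nu(n)}i$ is a sum of at most $w^i$ indicator functions, one for each set of $i$ primes of $\cM$. Each of these is periodic, with a period that is at most $w^i$ and is coprime to the common difference of $\mathcal U$. Therefore
\[
\sum_{n\in\mathcal U}\binom{\nu(n)}i=U\,\E\binom{\nu(\bn)}i+O(w^{2i}).
\]
Also
\[
\E\binom{\nu(\bn)}r\le\frac1{r!}\Big(\sum_{p\le w}\frac{2J}p\Big)^r\le\Big(\frac{2eJL}r\Big)^r\le e^{-r}.
\]
Apply \eqref{bonf} both on $\mathcal U$ and to $\bn$. This yields the stated formula with an additional error $O(w^{2r})$. That error is acceptable, because $w^{2r}e^r=\exp(O(JL^3))=T^{o(1)}$ by \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
By definition,
\[
F(n)=\sum_{|\vec d|\le D}1_{\supp\vec d\subset A(n)}\Lambda_{\vec d}(\xi(n)).
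\]
The same formula gives $F_h(n)$ if we set all $\xi_{p,h}$ equal to zero and multiply by $1_{h\in A(n)}$. Square the formula, and expand every factor $\psi_{p,h'}$ using \eqref{psi}. This produces a finite sum
\begin{equation}\label{expand}
W(n)=\sum_\tau c_\tau\,1_{I_\tau\subset A(n)}\,M_\tau(n),
\end{equation}
in which $\#I_\tau\le J+1$ by \eqref{few}, and each $M_\tau$ is a product of functions $\xi_{p,h'}(n)$. Discard the terms for which $M_\tau$ is identically zero. Each remaining $M_\tau$ is the indicator of a single residue class to a modulus $q_\tau\le D^2$, which is a product of primes of $\cP$.

We claim that
\begin{equation}\label{mass}
\sum_\tau\frac{|c_\tau|}{q_\tau}\le\exp(O(JL)).
\end{equation}
Since $|a(d)|\le1$, taking absolute values in the expansion gives
\[
\sum_\tau|c_\tau|M_\tau(n)\le
\Bigg(\sum_{\substack{I\subset S\\\#I\le J}}\ \prod_{h\in I}\prod_{p\in\cP}(1+g(p))(1+\xi_{p,h}(n))\Bigg)^2.
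\]
The mean of the left side is the sum in \eqref{mass}. On the right there are at most $(k+1)^{2J}$ pairs of sets $I,I'$. For each pair, the factors $1+g(p)$ contribute at most $x^{2J}$, by \eqref{g-sum}. A prime $p\in\cP$ divides at most one of the numbers $n+h$, so
\[
\E\prod_{h\in I}(1+\xi_{p,h}(\bn))\prod_{h\in I'}(1+\xi_{p,h}(\bn))\le1+\frac{6J}p.
\]
Different primes are independent, and $\prod_{p\in\cP}(1+6J/p)\le e^{6JL}$ by \eqref{g-sum}. This proves \eqref{mass}.

The integers $n\in\cI$ with $n\equiv b\pmod Q$ and $M_\tau(n)=1$ form a progression with common difference $Qq_\tau$, which is coprime to every prime in $\cM$. It has $T/(Qq_\tau)+O(1)$ terms, and
\[
\frac{T}{Qq_\tau}\ge\frac{T}{QD^2}=T^{2\eta-o(1)}.
\]
Since $e^r=T^{o(1)}$, Lemma \ref{brun} gives
\[
\sideset{}{^*}\sum_n1_{I_\tau\subset A(n)}M_\tau(n)=\frac{T}{Qq_\tau}\big(\PR(I_\tau\subset\bA)+O(e^{-r})\big).
\]
By independence, $\PR(I_\tau\subset\bA)/q_\tau=\E\big(1_{I_\tau\subset\bA}M_\tau(\bn)\big)$. Multiplying by $c_\tau$ and summing, we conclude from \eqref{expand} and \eqref{mass} that
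\[
\sideset{}{^*}\sum_nW(n)=\frac TQ\Big(\E W(\bn)+O\big(\exp(-r+O(JL))\big)\Big).
\]
The error term is $O(x^{-10})$, as $r\ge JL^2$.
\end{proof}

This establishes Theorem \ref{weight}, and with it Theorems \ref{main}--\ref{translate}.

\begin{thebibliography}{99}

\bibitem{CEP} E. R. Canfield, P. Erd\H{o}s and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

\bibitem{Cra} H. Cram\'er, \emph{On the order of magnitude of the difference between consecutive prime numbers}, Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{Erd} P. Erd\H{o}s, \emph{On the difference of consecutive primes}, Quart. J. Math. Oxford Ser. \textbf{6} (1935), 124--128.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{FGKT} K. Ford, B. Green, S. Konyagin and T. Tao, \emph{Large gaps between consecutive prime numbers}, Ann. of Math. (2) \textbf{183} (2016), 935--974.

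\bibitem{Fre} T. Freiberg, \emph{A tyro's approach to the tilted sieve: beyond the Erd\H{o}s--Rankin bound}, arXiv:2609.28253.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{MP} H. Maier and C. Pomerance, \emph{Unusually large gaps between consecutive primes}, Trans. Amer. Math. Soc. \textbf{322} (1990), 201--237.

\bibitem{May2} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{May} J. Maynard, \emph{Large gaps between primes}, Ann. of Math. (2) \textbf{183} (2016), 915--933.

\bibitem{OAI} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{OAI2} OpenAI, \emph{Positive lower density of large prime gaps}, preprint, 2026.

\bibitem{Pin} J. Pintz, \emph{Very large gaps between consecutive primes}, J. Number Theory \textbf{63} (1997), 286--301.

\bibitem{Rad} A. Radomskii, \emph{Additive complements to the primes and large gaps between Romanoff numbers}, arXiv:2610.14127.

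\bibitem{Ran} R. A. Rankin, \emph{The difference between consecutive prime numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{Sha} L. M. Shatunov, \emph{On a lower bound for the least prime in an arithmetic progression}, arXiv:2612.17770.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., Providence, RI, 2015.

\bibitem{West} E. Westzynthius, \emph{\"Uber die Verteilung der Zahlen, die zu den $n$ ersten Primzahlen teilerfremd sind}, Comment. Phys.-Math. Soc. Sci. Fenn. \textbf{5} (1931), no. 25, 1--37.

\end{thebibliography}

\end{document}
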